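\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\U{\mathcal{U}}
\def\lmu{\underline{\mu}}
\newcommand{\dens}[1]{\mathrm{d}(#1)}
\newcommand{\nor}[1]{\lVert #1\rVert}

\title[On the density or measure of two iterated sumsets]{On the possible densities or measures of two iterated sumsets of the same set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $h<k$ be positive integers. For $k\geq 2h$, we show that the pairs $(\mu(hA),\mu(kA))$ with $A\subset\R/\Z$ are exactly the pairs $(\alpha,\beta)\in[0,1]^2$ such that $\beta\geq\min(1,k\alpha/h)$. For $k<2h$ this description holds in the range $\alpha\leq1/2$, and no larger constant works for all $h$ and $k$. The same is true for the asymptotic densities of $hA$ and $kA$ when $A$ is a set of integers meeting every residue class. This extends a theorem of Bienvenu and Hennecart on the case $(h,k)=(1,2)$. Modulo a prime, our argument proves a conjecture of Gyarmati, Konyagin and Ruzsa on double and triple sums.
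\end{abstract}
\maketitle

\section{\bf Introduction}

Write $\N=\{0,1,2,\ldots\}$. The counting function of a set $A\subset\N$ is $A(t)=|A\cap[1,t]|$, and its \emph{asymptotic density} is
$$
\dens{A}=\lim_{t\to\infty}\frac{A(t)}{t}
$$
whenever the limit exists. On the circle $\T=\R/\Z$, we denote the Haar probability measure by $\mu$ and the corresponding inner measure by $\lmu$. Throughout, $kA$ is the set of sums of $k$ elements of $A$, with $0A=\{0\}$, while $t\cdot A=\{ta:a\in A\}$.

\medskip
By Raikov's theorem \cite{Ra}, nonempty sets $U,V\subset\T$ satisfy
\begin{equation}\label{eq:Raikov}
\lmu(U+V)\geq\min(1,\lmu(U)+\lmu(V)).
\end{equation}
Kneser's theorem \cite{Kn} is the counterpart for densities, with exceptions coming from periodic sets. Bienvenu and Hennecart \cite[Theorem 1.1]{BH} proved that every pair $(\alpha,\beta)\in[0,1]^2$ with $\beta\geq\min(1,2\alpha)$ occurs both as $(\mu(A),\mu(2A))$ and as $(\dens{A},\dens{2A})$. They also raised the problem of finding the constraints that govern higher sumsets. Our main result treats an arbitrary pair of sumsets.

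\begin{theorem}\label{th:main}
Let $1\leq h<k$ be integers and $(\alpha,\beta)\in[0,1]^2$. If $k\geq2h$ or $\alpha\leq1/2$, then the following statements are equivalent.
\begin{enumerate}[label=\rm\alph*)]
\item $\beta\geq\min(1,k\alpha/h)$.
\item Some set $A\subset\T$ satisfies $\lmu(hA)=\alpha$ and $\lmu(kA)=\beta$.
\item Some set $A\subset\N$, meeting every residue class to every modulus, satisfies $\dens{hA}=\alpha$ and $\dens{kA}=\beta$.
\end{enumerate}
Moreover, {\rm a)} implies {\rm b)} and {\rm c)} for all $h<k$ and all $\alpha$. The set in {\rm b)} can then be chosen closed, and to be a finite union of intervals if $\alpha>0$.
\end{theorem}

The sets $q\cdot\N$ show that some condition on residue classes is needed in c). Several cases of the existence statement were known. Sets with $\dens{jA}$ proportional to $j$ for $j\leq k$ were built by Faisant \textit{et al.} \cite{Fa} and by Leonetti and Tringali \cite{LT}. The case $\alpha=0$, and the case $k=h+1$ in the integers, are contained in \cite[Theorem 1.9]{BH}, apart from the condition on residue classes. See \cite{Vo} for different summands, and \cite{Bi} for the lower and upper densities of $A$ and $2A$.

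The main point of Theorem \ref{th:main} is the necessity of a), which \eqref{eq:Raikov} yields only when $h$ divides $k$. The model is Lev's theorem \cite{Lev} that $(|kA|-1)/k$ is nondecreasing in $k$ for a finite set $A\subset\Z$. Gyarmati, Konyagin and Ruzsa \cite{GKR} proved that
$$
|3A|\geq\tfrac12(3|2A|-1)
$$
for $A\subset\Z/p\Z$, provided that $p\geq29$ is prime and $|2A|<cp$, where $c>0$ is a small absolute constant. They conjectured that this remains true for $|2A|$ up to $p/2$. Their result was transferred to closed subsets of $\T$ in \cite[Theorem 1.7]{BH}, where an analogue for $kA$ and $(k+1)A$ was suggested, both in the circle and for densities. Theorem \ref{th:main} provides these analogues with $c=1/2$. The conjecture itself is the case $(h,k)=(2,3)$ of the next theorem.

\begin{theorem}\label{th:prime}
Let $p$ be a prime, $A\subset\Z/p\Z$ a nonempty set and $1\leq h<k$. If $k\geq2h$ or $|hA|\leq(p+1)/2$, then
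$$
|kA|-1\geq\min\Big(p-1,\ \frac kh\,(|hA|-1)\Big).
$$
\end{theorem}

Arithmetic progressions give equality. We now turn to the sharpness of the hypothesis in Theorem \ref{th:main}. For $h<k<2h$, let $c_{h,k}$ be the supremum of the numbers $c\leq1$ such that every closed set $A\subset\T$ with $\mu(hA)\leq c$ satisfies $\mu(kA)\geq\min(1,\frac kh\mu(hA))$.

\begin{theorem}\label{th:threshold}
Let $h<k<2h$.
\begin{enumerate}[label=\rm\alph*)]
\item We have $\displaystyle\frac12\leq c_{h,k}\leq\frac{h(2h-1)}{2(hk+h-k)}<1$.
\item We have $1/2<c_{2,3}\leq3/5$.
\end{enumerate}
\end{theorem}

Thus condition a) of Theorem \ref{th:main} is necessary for all $\alpha$ precisely when $k\geq2h$. Further, $c_{h,2h-1}\to1/2$ as $h\to\infty$, so $1/2$ is the best constant valid for all pairs $(h,k)$. On the other hand, the optimal constant in \cite[Theorem 1.7]{BH} is not $1/2$, the conjectural value recorded there. We suspect that it is $3/5$ but have not proved this. More generally, for $h<k<2h$ we do not determine the least possible value of $\mu(kA)$ when $\mu(hA)$ is large.

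Like the authors of \cite{GKR}, we rely on Pl\"unnecke's method. However, we use it through the statement on separating sets that underlies Pl\"unnecke's inequality. Informally, the Cauchy--Davenport theorem supplies many moves, by elements of $hA$, from a set $B$ to its complement. Pl\"unnecke's theorem turns them into disjoint paths with $h$ steps, and each path must enter $(B+A)\setminus B$ at one of these steps.

In the next section we make this precise for measure-preserving actions and deduce Theorem \ref{th:prime}. Section \ref{S3} deals with the circle and Section \ref{S4} with the integers.

\section{\bf Sumsets in a probability space}\label{S2}

Let a countable abelian group $\Gamma$ act by measure-preserving maps on a probability space $(\Omega,\nu)$. We write the action additively, and all subsets of $\Omega$ are understood to be measurable. Fix $A\subset\Gamma$ with $0\in A$. For $X,Z\subset\Omega$ and $n\geq0$, put
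$$
w_n(X,Z)=\inf\big(\nu(X\setminus X')+\nu(Z\setminus Z')\big),
$$
where the infimum is over all $X'\subset X$ and $Z'\subset Z$ such that $(X'+nA)\cap Z'=\varnothing$. This quantity is unchanged when $(X,Z,A)$ is replaced by $(Z,X,-A)$.

\subsection{Preliminary lemmas}
Our first goal is Proposition \ref{prop:cut}. In a finite space it is a form of Pl\"unnecke's theorem that a commutative graph has a minimum separating set within its two outer layers; see \cite{Pl,Pe1}, and \cite{BuF} for measure graphs. We give a direct proof, adapting an argument of Petridis \cite{Pe2}.

\begin{lm}\label{lm:min}
Let $X,R\subset\Omega$ and $D\subset\Gamma$. There is a set $P\subset X$ such that
\begin{equation}\label{eq:min}
\nu(X\setminus P)+\nu((P+D)\cap R)\leq\nu((X+D)\cap R)
\end{equation}
and
\begin{equation}\label{eq:Hall}
\nu((T-D)\cap P)\geq\nu(T)\quad\text{for every }T\subset(P+D)\cap R.
\end{equation}
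\end{lm}
\begin{proof}
For $P\subset X$ let $F(P)=\nu((P+D)\cap R)-\nu(P)$, and let $m=\inf F$. Since $F(P\cup P')+F(P\cap P')\leq F(P)+F(P')$, we have
$$
F(P\cup P')-m\leq(F(P)-m)+(F(P')-m).
$$
Choose $P_i$ with $F(P_i)\leq m+2^{-i}$, and let $U_n=\bigcup_{i\geq n}P_i$. By monotone convergence, $F(U_n)\leq m+2^{1-n}$. The set $P=\bigcap_nU_n$ satisfies $P+D\subset U_n+D$ and $\nu(P)=\lim\nu(U_n)$, so $F(P)=m$.

Now \eqref{eq:min} is the inequality $F(P)\leq F(X)$. If $T\subset(P+D)\cap R$ and $P'=P\setminus(T-D)$, then $P'+D$ avoids $T$. Hence
$$
F(P)\leq F(P')\leq F(P)-\nu(T)+\nu((T-D)\cap P),
$$
which gives \eqref{eq:Hall}.
\end{proof}

\begin{lm}\label{lm:prop}
Assume \eqref{eq:Hall}. Let $C\subset\Gamma$, and let $S\subset P+D+C$ satisfy $S-C\subset R$. Then $\nu((S-D)\cap(P+C))\geq\nu(S)$.
\end{lm}
\begin{proof}
Enumerate $C=\{c_1,c_2,\ldots\}$. Let $S_i$ be the set of points of $S$ that belong to $P+D+c_i$ but to no $P+D+c_j$ with $j<i$. These sets partition $S$. As $S_i-c_i\subset(P+D)\cap R$, the set $Q_i=(S_i-D)\cap(P+c_i)$ has measure at least $\nu(S_i)$, by \eqref{eq:Hall}.

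If $x\in Q_i\cap Q_j$ with $j<i$, then $x+D$ meets $S_i$ and is contained in $P+D+c_j$, which is impossible. So the $Q_i$ are disjoint subsets of $(S-D)\cap(P+C)$, and we conclude by summing their measures.
\end{proof}

\begin{prop}\label{prop:cut}
For all $X,Z\subset\Omega$ and all integers $r,s\geq0$, we have
$$
w_{r+s}(X,Z)\leq\nu\big((X+rA)\cap(Z-sA)\big).
$$
\end{prop}
\begin{proof}
We use induction on $r+s$, for $A$ and $-A$ simultaneously. By symmetry we may assume $r\geq s$. If $s=0$, take $X'=X$ and $Z'=Z\setminus(X+rA)$.

Suppose $s\geq1$. Let $P$ be given by Lemma \ref{lm:min} with $D=rA$ and $R=Z-sA$, and put $S=Z\cap(P+(r+s)A)$. The choice $X'=P$, $Z'=Z\setminus S$ shows that
\begin{equation}\label{eq:cut1}
w_{r+s}(X,Z)\leq\nu(X\setminus P)+\nu(S).
\end{equation}
We claim that $w_r(P+sA,S)\geq\nu(S)$. Indeed, let $X'\subset P+sA$ and $S'\subset S$ satisfy $(X'+rA)\cap S'=\varnothing$. Then $(P+sA)\setminus X'$ contains $(S'-rA)\cap(P+sA)$. This set has measure at least $\nu(S')$, by Lemma \ref{lm:prop} with $C=sA$, and the claim follows.

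The induction hypothesis for the pair $(r-s,s)$ now gives
$$
\nu(S)\leq w_r(P+sA,S)\leq\nu\big((P+rA)\cap(S-sA)\big)\leq\nu\big((P+rA)\cap R\big).
$$
Combining this with \eqref{eq:cut1} and \eqref{eq:min} completes the induction.
\end{proof}

\subsection{The main inequality}
We apply Proposition \ref{prop:cut} to subsets of a set and of its complement.

\begin{lm}\label{lm:mono}
Let $B\subset\Omega$ and $w_n=w_n(B,\Omega\setminus B)$. Then $w_n/n$ is nonincreasing for $n\geq1$.
\end{lm}
\begin{proof}
Let $X\subset B$ and $Z\subset\Omega\setminus B$ satisfy $(X+nA)\cap Z=\varnothing$, and put $w=1-\nu(X)-\nu(Z)$. The $n$ sets
$$
L_i=(X+iA)\setminus(X+(i-1)A),\qquad1\leq i\leq n,
$$
are pairwise disjoint and avoid $X\cup Z$. So $\nu(L_i)\leq w/n$ for some $i$. Since $X+(i-1)A$ does not meet $Z-(n+1-i)A$, we have
$$
(X+iA)\cap(Z-(n+1-i)A)\subset L_i.
$$
Proposition \ref{prop:cut} yields $w_{n+1}(X,Z)\leq w/n$, whence $w_{n+1}\leq w+w/n$. Taking the infimum over $X$ and $Z$, we get $w_{n+1}\leq(1+1/n)w_n$.
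\end{proof}

\begin{prop}\label{prop:key}
Let $h\geq1$ and $\sigma\geq0$ be such that
\begin{equation}\label{eq:K}
\nu(X+hA)\geq\min(1,\nu(X)+\sigma)\quad\text{whenever }\nu(X)>0.
\end{equation}
Let $B\subset\Omega$ have positive measure.
\begin{enumerate}[label=\rm\alph*)]
\item For $1\leq j\leq h$, we have $\nu(B+jA)\geq\nu(B)+\frac jh\min(\sigma,\nu(B),1-\nu(B))$.
\item Let $k>h$ and $\nu(B)\geq\sigma$. If $k\geq2h$ or $\nu(B)+\sigma\leq1$, then
$$
\nu(B+(k-h)A)\geq\min\Big(1,\ \nu(B)+\frac{k-h}h\,\sigma\Big).
$$
\end{enumerate}
\end{prop}
\begin{proof}
a) Let $X\subset B$ and $Z\subset\Omega\setminus B$ satisfy $(X+hA)\cap Z=\varnothing$. The number $1-\nu(X)-\nu(Z)$ is at least $\nu(B)$ if $X$ is null, and at least $1-\nu(B)$ if $Z$ is null. Otherwise it is at least $\sigma$, by \eqref{eq:K}. Thus $w_h\geq\min(\sigma,\nu(B),1-\nu(B))$. Since $\nu(B+jA)-\nu(B)\geq w_j$, the result follows from Lemma \ref{lm:mono}.

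\medskip\noindent
b) If $\nu(B)+\sigma>1$, then $k-h\geq h$, and $B+hA$ already has full measure by \eqref{eq:K}. Otherwise the minimum in a) equals $\sigma$. Write $k-h=qh+j$ with $0\leq j<h$. Then $\nu(B+jA)\geq\nu(B)+j\sigma/h$, and it remains to apply \eqref{eq:K} $q$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prime}]
Translate $A$ so that $0\in A$, and take $\Omega=\Gamma=\Z/p\Z$ with the uniform measure. By the Cauchy--Davenport theorem, \eqref{eq:K} holds with $\sigma=(|hA|-1)/p$. For $B=hA$, the condition $\nu(B)+\sigma\leq1$ reads $|hA|\leq(p+1)/2$. Proposition \ref{prop:key} b) is then the desired inequality.
\end{proof}

\section{\bf Measures of sumsets in the circle}\label{S3}
\subsection{The lower bound}
We show that b) implies a) in Theorem \ref{th:main}. Let $0\in A\subset\T$, and let $A_0$ be a countable dense subset of $A$ containing $0$. We apply Section \ref{S2} to the set $A_0$ and the group it generates, acting on $(\T,\mu)$ by translations. Write $X^\circ$ for the set of Lebesgue density points of a measurable set $X$.

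\begin{lm}\label{lm:circle}
If $X,Z\subset\T$ are measurable and $(X+hA_0)\cap Z=\varnothing$, then $(X^\circ+h\overline A)\cap Z^\circ=\varnothing$. Moreover, \eqref{eq:K} holds for $A_0$ with $\sigma=\mu(h\overline A)$.
\end{lm}
\begin{proof}
The continuous function $t\mapsto\mu((X+t)\cap Z)$ vanishes on $hA_0$, hence on its closure $h\overline A$. For $t\in h\overline A$, the sets $X+t$ and $Z$ therefore have no common density point. If $\mu(X)>0$ and $Z$ is the complement of $X+hA_0$, we deduce from \eqref{eq:Raikov} that
$$
\mu(X+hA_0)=1-\mu(Z^\circ)\geq\lmu(X^\circ+h\overline A)\geq\min(1,\mu(X)+\mu(h\overline A)).\qedhere
$$
\end{proof}

Now let $A$ be as in b). We may assume that $\alpha>0$ and $0\in A$. Choose a Borel set $B\subset hA$ of measure $\alpha$. Since $\alpha\leq\mu(h\overline A)$, Proposition \ref{prop:key} b) applies with $\sigma=\alpha$ and gives
$$
\beta\geq\mu(B+(k-h)A_0)\geq\min(1,k\alpha/h).
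$$

\subsection{The construction}\label{S32}
Let $h<k$ be arbitrary and $\beta\geq\min(1,k\alpha/h)$. If $\alpha=1$, take $A=\T$.

If $\alpha=0$, we use a Cantor set, as in \cite{BH}. Let $C\subset\R$ consist of the numbers $\sum_{i\geq1}e_i(k+1)^{-i}$ with $e_i\in\{0,1\}$. Then $kC=[0,1]$. For each $r$, the set $hC$ is covered by $(h+1)^r$ intervals of length $(k+1)^{-r}$, so it is null. The image of $\beta\cdot C$ in $\T$ is the required set.

Suppose now $0<\alpha<1$. Fix $r$ such that $\alpha(k+1)^r\geq(h+1)^r$, and let $F$ be the set of the numbers $\sum_{i=1}^re_i(k+1)^{-i}$ with $e_i\in\{0,1\}$. For $t\in[0,1]$ and $\ell\geq0$, put
$$
A_{t,\ell}=t\cdot F+[-\ell,\ell]\pmod1.
$$
The measures of $hA_{t,\ell}$ and $kA_{t,\ell}$ are continuous in $(t,\ell)$. As a function of $\ell$, the first one starts from $0$ and increases strictly until it reaches $1$. So there is a unique $\ell=\ell(t)$ with $\mu(hA_{t,\ell})=\alpha$, and $\ell(t)$ is continuous in $t$.

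For $t=0$ our set is an interval, and $\mu(kA_{0,\ell(0)})=\min(1,k\alpha/h)$. For $t=1$ we have $\alpha\leq2h\ell(1)(h+1)^r$, whence $2k\ell(1)\geq(k+1)^{-r}$. Since $kF$ contains every multiple of $(k+1)^{-r}$ in $[0,1)$, this forces $kA_{1,\ell(1)}=\T$. By the intermediate value theorem, $\mu(kA_{t,\ell(t)})=\beta$ for some $t$. Thus a) implies b).

\subsection{Sumsets of measure greater than one half}
We first prove Theorem \ref{th:threshold} a), whose lower bound has just been established. As $h<k<2h$, the number $\ell_0=\frac h{2(hk+h-k)}$ lies strictly between $\frac1{2k}$ and $\frac1{2(k-1)}$. Take $\ell_0<\ell<\frac1{2(k-1)}$ and $A=[0,\ell]\cup\{1/2\}$. Then
$$
nA=[0,n\ell]\cup[1/2,1/2+(n-1)\ell]\qquad(n\geq1),
$$
so that
$$
\mu(hA)=(2h-1)\ell,\qquad\mu(kA)=1/2+(k-1)\ell<1.
$$
The condition $\ell>\ell_0$ is equivalent to $h\mu(kA)<k\mu(hA)$. Hence $c_{h,k}\leq(2h-1)\ell_0$, which is less than $1$ because $(2h-1)\ell\leq\mu(kA)<1$. This proves a), and for $(h,k)=(2,3)$ the bound is $3/5$.

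To show that $c_{2,3}>1/2$, we need the following result of Candela and de Roton \cite[Theorem 1.4]{CR}.

\begin{prop}\label{prop:CR}
Let $0<\rho<3.1\cdot10^{-1549}$. Let $A_1,A_2,A_3\subset\T$ be closed sets, each of measure greater than $\rho$, such that $\sum_i\mu(A_i)>1-\rho$ and $\mu(A_1+A_2+A_3)<1$. Then there are an integer $n\geq1$ and closed intervals $I_i\supset n\cdot A_i$ with $\mu(I_i)\leq\mu(A_i)+\rho$ for $i=1,2,3$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:threshold} b)]
Let $A$ be closed, $B=2A$ and $\mu(B)=1/2+\epsilon$, where $\epsilon>0$ is smaller than a suitable absolute constant. All implied constants below are absolute. Put
$$
Z=\T\setminus3A,\qquad z=\mu(Z),\qquad\delta=\mu(3A)-\mu(B),
$$
and assume for a contradiction that $\delta<\mu(B)/2$. Lemma \ref{lm:circle} and Proposition \ref{prop:key} a) give $\delta\geq(1/2-\epsilon)/2$. So both $\delta$ and $z$ equal $1/4+O(\epsilon)$.

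For a measurable set $Y$, let $\nor t_Y=\mu(Y\setminus(Y+t))$. This function of $t$ is continuous, even and subadditive, and has mean $\mu(Y)(1-\mu(Y))$. Since $B+a\subset3A$ for all $a\in A$, we have $\nor t_B\leq\delta$ for $t\in A-A$.

\medskip\noindent
1) \emph{Some $a\in A-A$ satisfies $0.01\leq\nor a_Z\leq z-0.01$.}
Suppose not. The translates $Z-x$, for $x\in A$, avoid $B$. As $3z-0.03>1/2$, no three of them can have all their pairwise intersections of measure less than $0.01$. Hence there are $x_1,x_2\in A$ such that each $x\in A$ satisfies $\nor{x-x_i}_Z<0.01$ for some $i$. Then $B$ is covered by three translates of $O=\{t:\nor t_Z<0.02\}$, so $\mu(O)>1/6$. By \eqref{eq:Raikov}, the set $6O$ has full measure. Thus $\nor t_Z\leq0.12$ almost everywhere, whereas its mean is $3/16+O(\epsilon)$. This is absurd.

After translating $A$, we may assume that $0$ and $a$ belong to $A$, and also to $A_0$. The quantity $w_2$ below is defined with respect to $A_0$.

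\medskip\noindent
2) \emph{We have $\nor a_B\leq\nor a_Z+O(\epsilon)$.}
Let $Z_0=Z\cap(Z+a)$. The set $Z_0-A$ avoids $B\cup(B+a)$, which is a subset of $3A$. So Proposition \ref{prop:cut} gives
$$
w_2(B,Z_0)\leq\mu\big(3A\setminus(B\cup(B+a))\big)=\delta-\nor a_B.
$$
Next, let $X'\subset B$ and $Z'\subset Z_0$ satisfy $(X'+2A_0)\cap Z'=\varnothing$. Then $\mu(X')+\mu(Z')\leq\mu(B)$. This is clear if one of the two sets is null, and otherwise Lemma \ref{lm:circle} bounds the sum by $1-\mu(B)<\mu(B)$. Therefore $w_2(B,Z_0)\geq\mu(Z_0)=z-\nor a_Z$, and the claim follows.

\medskip\noindent
3) \emph{For some $n\geq1$, the set $n\cdot B$ lies in an interval $I$ of length $1/2+O(\epsilon)$.}
Let $X_1=B\cap(B-a)$ and $Z_1=Z\cup(Z-a)$. By 1) and 2), each of these sets has measure at least $0.26-O(\epsilon)$, and
$$
1-\mu(X_1)-\mu(Z_1)=\delta+\nor a_B-\nor a_Z\leq1/4+O(\epsilon).
$$
Since $(X_1+A)\cap Z_1=\varnothing$, the set $(X_1+A_0)\cap(Z_1-A_0)$ avoids $X_1\cup Z_1$. Proposition \ref{prop:cut} therefore gives $w_2(X_1,Z_1)\leq1/4+O(\epsilon)$. We obtain sets $X',Z'$ with $(X'+2A_0)\cap Z'=\varnothing$ and
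$$
\min(\mu(X'),\mu(Z'))\geq0.01-O(\epsilon),\qquad\mu(X')+\mu(Z')\geq1/2-O(\epsilon).
$$
Choose closed sets $A_1\subset(X')^\circ$ and $A_3\subset-(Z')^\circ$, losing at most $\epsilon$ in measure each time. By Lemma \ref{lm:circle}, the closed set $A_1+B+A_3$ does not contain $0$, so its measure is less than $1$. Proposition \ref{prop:CR}, with $A_2=B$ and $\rho=O(\epsilon)$, proves the claim.

\medskip\noindent
4) \emph{Conclusion.}
The set $J=\{x:nx\in I\}$ contains $B$, and $\mu(J\setminus B)=O(\epsilon)$. For $t\in A-A$ we get
$$
\operatorname{dist}(nt,0)\leq\nor t_J+O(\epsilon)\leq\nor t_B+O(\epsilon)\leq1/4+O(\epsilon).
$$
So $n\cdot A$ has diameter $w<1/3$. Consequently it lies in an interval of length $w$ and contains both endpoints. Pick $t\in A-A$ with $nt=w$. The set $n\cdot B$ lies in an interval $I'$ of length $2w$, and $I'\cap(I'+w)\cap(I'-w)$ is a single point because $3w<1$. Hence $B\cap(B+t)\cap(B-t)$ is null. It follows that $\mu(B)\leq2\nor t_B\leq2\delta$, a contradiction.
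\end{proof}

\section{\bf Iterated sumsets in the integers}\label{S4}
\subsection{The construction}
We prove that a) implies c) in Theorem \ref{th:main}, for arbitrary $h<k$. Fix an irrational number $\theta$, and for $U\subset\T$ let $P_U=\{m\in\N:\theta m\in U\}$. If $U$ is a finite union of intervals, then $\dens{P_U}=\mu(U)$ by Weyl's theorem. The next lemma is a variant of \cite[Lemma 1.3]{BH} that allows sparse sets.

\begin{lm}\label{lm:transfer}
Let $U\subset\T$ be a nonempty finite union of open intervals and $n\geq1$. Let $Q$ be a set of positive integers such that $n(Q\cap[M,\infty))$ has density $1$ for every $M$. Then
$$
A=\{a\in P_U:|a-q|\leq\log q\text{ for some }q\in Q\}
$$
meets every residue class, and $\dens{nA}=\mu(nU)$.
\end{lm}
\begin{proof}
The intersection of $P_U$ with any residue class is infinite and has bounded gaps. Since $A$ contains all the elements of $P_U$ in arbitrarily long intervals, the first assertion follows.

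We have $nA\subset P_{nU}$, so it suffices to bound the lower density of $nA$. For $\epsilon>0$, let $U_\epsilon$ be the set of points whose closed $\epsilon$-neighbourhood lies in $U$. Choose $E$ such that $\{\theta e:e\in\N,\ e\leq E\}$ is $(\epsilon/n)$-dense in $\T$. Suppose that
$$
m=q_1+\cdots+q_n,\qquad\theta m=u_1+\cdots+u_n,
$$
where $q_i\in Q$, $\log q_i\geq nE$ and $u_i\in U_\epsilon$. For $i<n$, pick an integer $a_i\in[q_i,q_i+E]$ with $\theta a_i$ within $\epsilon/n$ of $u_i$. Then $a_n=m-\sum_{i<n}a_i$ is within $nE$ of $q_n$, and $\theta a_n$ is within $\epsilon$ of $u_n$. All the $a_i$ thus lie in $A$, and $m\in nA$. The integers $m$ of this form have density $\mu(nU_\epsilon)$, which tends to $\mu(nU)$ as $\epsilon\to0$.
\end{proof}

If $\alpha>0$, let $U$ be the interior of the set built in Section \ref{S32}, and let $Q$ consist of all positive integers. The lemma, applied with $n=h$ and $n=k$, gives c). The same procedure, applied to a small open neighbourhood of $[0,\ell]\cup\{1/2\}$, transfers the counterexamples of Theorem \ref{th:threshold} a) to the integers.

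If $\alpha=\beta=0$, take $A=\{n!+n:n\geq1\}$. Finally, suppose $\alpha=0<\beta$. Let $U=(0,\beta/k)$, and let $Q$ consist of the positive integers whose digits in base $k+1$ are all $0$ or $1$. For each $r$, the integers having a digit equal to $k$ beyond position $r$ have density $1$. Each of them is a sum of $k$ elements of $Q$ that are at least $(k+1)^r$. So the lemma applies with $n=k$ and gives $\dens{kA}=\beta$. Further, $(hQ)(x)\ll x^\kappa$ with $\kappa=\log(h+1)/\log(k+1)<1$. Hence $(hA)(x)\ll x^\kappa\log x$ and $\dens{hA}=0$.

\subsection{The lower bound}
It remains to show that c) implies a). Here \eqref{eq:K} is supplied by the following special case of a theorem of Bj\"orklund and Fish \cite[Theorem 1.6]{BF}. We write $\mathrm d^*$ for the upper Banach density, that is, the supremum of the upper densities along all F\o lner sequences.

\begin{prop}\label{prop:BF}
Let a countable abelian group $\Gamma$ act ergodically on a standard Borel probability space $(\Omega,\nu)$, preserving $\nu$. Let $C\subset\Gamma$ satisfy $\mathrm d^*(C)>0$ and meet every coset of every subgroup of finite index. Then $\nu(X+C)\geq\min(1,\nu(X)+\mathrm d^*(C))$ whenever $\nu(X)>0$.
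\end{prop}

Let $A$ be as in c). We may assume that $\alpha>0$ and $0\in A$, and we put $B=hA$. We use a version of Furstenberg's correspondence principle in which the acting group is larger than $\Z$. This will ensure that $B$ has measure $\alpha$ in almost every ergodic component.

Fix a nonprincipal ultrafilter $\U$ on the positive integers. Let $\Gamma^*\supset\Z$ be the group of integer sequences $g=(g_N)_{N\geq1}$ with $g_N=o(N)$, two sequences being identified if they agree for $\U$-almost all $N$. For $S\subset\N$, let $S^*$ be the set of $g\in\Gamma^*$ such that $g_N\in S$ for $\U$-almost all $N$.

\begin{lm}\label{lm:star}
The following statements hold.
\begin{enumerate}[label=\rm\roman*)]
\item Each element of $B^*$ is a sum of $h$ elements of $A^*$.
\item For all $g\in\Gamma^*$ and $q\geq1$, there are $b\in B$ and $g'\in\Gamma^*$ with $g=b+qg'$.
\item For each finite $F\subset\Gamma^*$, there is $t\in\Gamma^*$ with $|(F+t)\cap B^*|\geq\alpha|F|$.
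\item For each $n\geq1$, there are $g^1,\ldots,g^n\in\Gamma^*$ such that
$$
\lim_{N\to\U}\frac1N\sum_{x=1}^N\Big(\frac1n\sum_{i=1}^n\mathbf 1_B(x+g^i_N)-\alpha\Big)^2\leq\frac1n.
$$
\end{enumerate}
\end{lm}
\begin{proof}
Item i) holds because the summands of an element of $B$ do not exceed it. For ii), the class of $g_N$ modulo $q$ is the same for $\U$-almost all $N$, and $B$ meets this class.

Since $\max_{x\leq3N}|B(x)-\alpha x|=o(N)$, we can find integers $L_N=o(N)$ such that
\begin{equation}\label{eq:short}
|B\cap(x,x+L_N]|=(\alpha+o(1))L_N\quad\text{uniformly for }0\leq x\leq2N.
\end{equation}
For iii), translate $F$ so that its elements are represented by nonnegative sequences. Averaging over $t_N\in[1,L_N]$, we find $t_N$ such that $f_N+t_N\in B$ for at least $(\alpha-o(1))|F|$ elements $f\in F$. This count is an integer, so it is at least $\alpha|F|$ for large $N$.

For iv), choose $g^1_N,\ldots,g^n_N$ independently and uniformly in $[1,L_N]$. By \eqref{eq:short}, the average over $x$ has expectation at most $1/(4n)+o(1)$, so a suitable choice exists.
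\end{proof}

Start with the subgroup generated by $\Z$ and by the elements provided by iv) for all $n$. Adjoin the elements that i), ii) and iii) provide for its members and its finite subsets, pass to the subgroup generated, and repeat. The union of these subgroups is a countable group $\Gamma\subset\Gamma^*$ within which i)--iv) hold.

Let $\mathbf A=A^*\cap\Gamma$, so that $h\mathbf A=B^*\cap\Gamma$ by i). A subgroup of index $q$ contains $q\cdot\Gamma$, so $h\mathbf A$ meets all its cosets by ii). Applying iii) to the terms of a F\o lner sequence gives $\mathrm d^*(h\mathbf A)\geq\alpha$.

Let $\Gamma$ act on $\Omega=\{0,1\}^\Gamma$ by $(\omega+g)(t)=\omega(t+g)$. Fix a representative sequence for each $t\in\Gamma$, and define $\omega_{x,N}\in\Omega$ by $\omega_{x,N}(t)=\mathbf 1_B(x+t_N)$. Let $\nu$ be the weak-$*$ limit along $\U$ of the measures $\frac1N\sum_{x=1}^N\delta_{\omega_{x,N}}$. It is invariant under $\Gamma$, because $g_N=o(N)$ for every $g\in\Gamma$.

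Consider the clopen set $E=\{\omega:\omega(0)=1\}$. Given $g\in\Gamma$, for $\U$-almost all $N$ the condition $\omega_{x,N}\in E+g$ is equivalent to $x\in B+g_N$. Hence $\nu(E+F)\leq\dens{kA}$ for each finite $F\subset(k-h)\mathbf A$, and so
\begin{equation}\label{eq:corr}
\nu(E+(k-h)\mathbf A)\leq\beta.
\end{equation}
Also, iv) says that averages of translates of $\mathbf 1_E$ come arbitrarily close to the constant $\alpha$ in $L^2(\nu)$. The conditional expectation of $\mathbf 1_E$ with respect to the invariant $\sigma$-algebra is therefore $\alpha$. In other words, $\nu'(E)=\alpha$ for almost every ergodic component $\nu'$ of $\nu$.

For such a component, Proposition \ref{prop:BF} shows that $\mathbf A$ satisfies \eqref{eq:K} with $\sigma=\alpha$. Since $k\geq2h$ or $\alpha\leq1/2$, Proposition \ref{prop:key} b) gives
$$
\nu'(E+(k-h)\mathbf A)\geq\min(1,k\alpha/h).
$$
Integrating over the components and using \eqref{eq:corr}, we obtain $\beta\geq\min(1,k\alpha/h)$. The proof of Theorem \ref{th:main} is complete.

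\begin{thebibliography}{99}
\bibitem{Bi} P.-Y. Bienvenu, Realisability of simultaneous density constraints for sets of integers, \emph{J. Number Theory} 281 (2026), 596--614.
\bibitem{BH} P.-Y. Bienvenu and F. Hennecart, On the density or measure of sets and their sumsets in the integers or the circle, \emph{J. Number Theory} 212 (2020), 285--310. Statement numbers refer to arXiv:1905.07938.
\bibitem{BF} M. Bj\"orklund and A. Fish, Approximate invariance for ergodic actions of amenable groups, \emph{Discrete Analysis} 2019:6.
\bibitem{BuF} K. Bulinski and A. Fish, Pl\"unnecke inequalities for measure graphs with applications, \emph{Ergodic Theory Dynam. Systems} 37 (2017); arXiv:1407.4174.
\bibitem{CR} P. Candela and A. de Roton, On sets with small sumset in the circle, \emph{Q. J. Math.} 70 (2019); arXiv:1709.04501.
\bibitem{Fa} A. Faisant, G. Grekos, R. K. Pandey and S. T. Somu, Additive complements for a given asymptotic density, \emph{Mediterr. J. Math.} 18 (2021); arXiv:1809.07584.
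\bibitem{GKR} K. Gyarmati, S. Konyagin and I. Z. Ruzsa, Double and triple sums modulo a prime, in \emph{Additive Combinatorics}, CRM Proc. Lecture Notes 43, Amer. Math. Soc., 2007, 271--277.
\bibitem{Kn} M. Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen, \emph{Math. Z.} 58 (1953), 459--484.
\bibitem{LT} P. Leonetti and S. Tringali, On the density of sumsets, \emph{Monatsh. Math.} 198 (2022); arXiv:2001.10413.
\bibitem{Lev} V. F. Lev, Structure theorem for multiple addition and the Frobenius problem, \emph{J. Number Theory} 58 (1996), 79--88.
\bibitem{Pe1} G. Petridis, Pl\"unnecke's inequality, \emph{Combin. Probab. Comput.} 20 (2011), 921--938.
\bibitem{Pe2} G. Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups, \emph{Combinatorica} 32 (2012), 721--733.
\bibitem{Pl} H. Pl\"unnecke, Eine zahlentheoretische Anwendung der Graphentheorie, \emph{J. Reine Angew. Math.} 243 (1970), 171--183.
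\bibitem{Ra} D. A. Raikov, On the addition of point-sets in the sense of Schnirelmann, \emph{Mat. Sbornik} 5 (1939), 425--440.
\bibitem{Vo} B. Volkmann, On uniform distribution and the density of sum sets, \emph{Proc. Amer. Math. Soc.} 8 (1957), 130--136.
\end{thebibliography}
\end{document}
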